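\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}^{n-1}}
\newcommand{\W}{W^{1,p}_0(\Omega)}
\newcommand{\cA}{c_{\mathcal A}}
\newcommand{\lA}{\lambda^{\mathcal A}_{1,p}}
\newcommand{\cH}{\mathcal H}
\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]

\begin{document}

\title{Least energy solutions for affine $p$-Laplace equations through bounded
minimizing sequences\footnote{2020 Mathematics Subject Classification: 35A15; 35B33; 35J92}
\footnote{Key words: Affine energy, critical exponent, truncation, direct method}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\vspace{0.2cm}
\noindent{\bf Abstract}
We give a short proof of the theorems of Leite and Montenegro on the affine Lane-Emden and
Brezis-Nirenberg problems. The terms of a minimizing sequence can be cut at uniformly
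bounded heights without increasing their quotient. This produces a bounded minimizer in one
step, for subcritical and critical exponents alike, with no affine compactness theorem, no
Brezis-Lieb splitting and no Moser iteration.
\vspace{0.3cm}\hrule

\section{Introduction and main results}

Let $1<p<n$ and $p^*=\frac{np}{n-p}$, and write $\|\cdot\|_s$ for the $L^s$ norm. For a
nonzero $u\in L^{p^*}(\R^n)$ with $\nabla u\in L^p$, the $p$-th power of the affine energy is
\[
E(u)=\alpha^p\left(\int_{\s}\Psi_\xi(u)^{-\frac np}\,d\sigma(\xi)\right)^{-\frac pn},
\qquad \Psi_\xi(u)=\int_{\R^n}|\nabla u\cdot\xi|^p\,dx,
\]
and $E(0)=0$. The value of the normalizing constant $\alpha=\alpha_{n,p}>0$ will play no
role. Extending the work of Zhang \cite{Z} on $p=1$, Lutwak, Yang and Zhang \cite{LYZ} proved
the sharp affine Sobolev inequality: for a constant $S=S(n,p)>0$,
\begin{equation}\label{sob}
S\|u\|_{p^*}^p\le E(u),\quad\text{with equality for }\
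U(x)=\big(1+|x|^{\frac p{p-1}}\big)^{1-\frac np}.
\end{equation}

Let $\Omega\subset\R^n$ be a bounded domain (open and connected) with boundary of class
$C^{2,\gamma}$. Functions in $\W$ are extended by zero. Haddad, Jim\'enez and Montenegro
\cite{HJM} associated with $E$ the affine $p$-Laplace operator
$\Delta_p^{\mathcal A}u=-\operatorname{div}\cH_u(\nabla u)$, where, for $u\neq0$,
\[
\cH_u=\frac1p\nabla(H_u^p),\quad
H_u^p(\zeta)=\int_{\s}\rho_u(\xi)|\xi\cdot\zeta|^p\,d\sigma(\xi),\quad
\rho_u(\xi)=\alpha^{-n}\left(\frac{E(u)}{\Psi_\xi(u)}\right)^{\frac{n+p}p}.
\]
Given $p<q\le p^*$ and $\lambda\in\R$, we consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\Delta_p^{\mathcal A}u&=&u^{q-1}+\lambda u^{p-1}&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
By a weak solution we mean a nonnegative $u\in\W\setminus\{0\}$ such that
\begin{equation}\label{weak}
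\int_\Omega\cH_u(\nabla u)\cdot\nabla\varphi\,dx
=\int_\Omega(u^{q-1}+\lambda u^{p-1})\varphi\,dx\quad\text{for all }\varphi\in\W.
\end{equation}
It is a positive $C^1$ solution if moreover $u\in C^1(\overline\Omega)$ and $u>0$ in
$\Omega$. With infima taken over $\W\setminus\{0\}$, put
\[
Q(u)=\frac{E(u)-\lambda\|u\|_p^p}{\|u\|_q^p},\qquad \cA=\inf Q(u),\qquad
\lA=\inf\frac{E(u)}{\|u\|_p^p}.
\]
A weak solution has least energy if $Q(u)=\cA$.

The following five theorems are due to Leite and Montenegro \cite{LM}. Our purpose is to
prove them more simply, above all the first three.

\begin{teor}\label{T1}
For $p<q<p^*$ and every $\lambda<\lA$, problem \eqref{P} has a positive $C^1$ solution of
least energy.
\end{teor}

\begin{teor}\label{T2}
For $q=p^*$ and $n\ge p^2$, the same conclusion holds for every $\lambda\in(0,\lA)$.
\end{teor}

\begin{teor}\label{T3}
For $q=p^*$ and $n<p^2$, there is $\lambda_*\in(0,\lA)$ such that the same conclusion holds
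for every $\lambda\in(\lambda_*,\lA)$.
\end{teor}

\begin{teor}\label{T4}
For $p<q\le p^*$ and $\lambda\ge\lA$, no weak solution of \eqref{P} has least energy.
\end{teor}

\begin{teor}\label{T5}
For $q=p^*$, $\lambda\le0$ and $\Omega$ star-shaped, problem \eqref{P} has no weak solution.
\end{teor}

For the Euclidean models of the critical statements, see \cite{BN} when $p=2$ and
\cite{AP,GV} in general. In the affine setting the energy is neither convex nor coercive.
The proof in \cite{LM} finds a limit of a minimizing sequence by means of Tintarev's affine
Rellich-Kondrachov theorem and a by-product of its proof. In the critical case it then
excludes loss of mass by a Brezis-Lieb type lemma for truncations. Finally it differentiates
$E$ and uses Moser's method to improve the integrability of the minimizer. More recently,
Mar\'in Sola \cite{MS} treated subcritical extremals for all $p>1$, and Bullion-Gauthier
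\cite{BG} treated critical extremals on $\R^n$ by concentration-compactness.

Here we modify the minimizing sequence before taking a limit. An elementary fact about
measurable functions, Proposition \ref{level}, supplies uniformly bounded heights at which
truncation does not increase $Q$. For a uniformly bounded sequence, convergence in $L^p$
implies convergence in $L^{p^*}$, so no mass can be lost, and the limit is bounded from the
start. Thus one estimate replaces both the compactness analysis and the iteration. We also do
without the derivative of $E$, the existence of eigenfunctions, the classification of the
extremals of \eqref{sob} and the test function expansions of \cite{AP}. Beyond textbook
material, we quote only \eqref{sob} and the classical theory of \emph{bounded} solutions of
local equations, stated in Section 3. Both are used in \cite{LM} as well.

Several ingredients are borrowed. Proposition \ref{frozen}(i) is a known variational
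description of $E$, see \cite{MS} and \cite[Section 2]{BG}. Inequality
\ref{frozen}(ii) and the use of Fatou's lemma for semicontinuity are from \cite{LM}.
Proposition \ref{coer} is a weak form of Theorem 9 of \cite{HJM}, for which Jensen's
inequality can take the place of the Blaschke-Santal\'o inequality. The differential
inequality behind Proposition \ref{level} is of De Giorgi type, as in \cite[Chapter 2]{LU}.
Truncating minimizing sequences at a well-chosen place is familiar from isoperimetric
problems \cite{Al}, and uniform bounds below the Sobolev threshold are familiar from the
Yamabe problem \cite{Au}. Extremals cut by height appear as test functions in \cite{MPSY},
and Section 5 uses the dilation form of Pohozaev's argument, as in \cite{RS}. Everything in
this paragraph that we need is proved below.

\section{The variational setting}

From now on we abbreviate $r=p^*$, and $c,C$ are positive constants that may change from
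line to line. The one-dimensional Poincar\'e inequality on lines parallel to $\xi$ gives
\begin{equation}\label{dir}
\Psi_\xi(u)\ge(\operatorname{diam}\Omega)^{-p}\|u\|_p^p
\quad\text{for all }u\in\W,\ \xi\in\s.
\end{equation}
In particular, $\rho_u$ is positive and continuous if $u\ne0$. We may therefore freeze it
and define the convex functional
\[
D_u(v)=\int_\Omega H_u^p(\nabla v)\,dx=\int_{\s}\rho_u(\xi)\Psi_\xi(v)\,d\sigma(\xi),
\qquad v\in\W.
\]

\begin{propo}\label{frozen}
Let $u\in\W\setminus\{0\}$. Then:
\begin{itemize}
\item[{\rm(i)}] $E(v)\le D_u(v)$ for all $v\in\W$, with equality for $v=u$;
\item[{\rm(ii)}] $E(\min\{u,t\})+E((u-t)_+)\le E(u)$ for all $t>0$.
\end{itemize}
\end{propo}

\begin{proof}
The identity $\int_{\s}\Psi_\xi(u)^{-n/p}d\sigma=\alpha^nE(u)^{-n/p}$ gives $D_u(u)=E(u)$.
Together with H\"older's inequality it also gives, for $v\ne0$,
\[
\alpha^{\frac{np}{n+p}}=\int_{\s}\rho_u^{\frac n{n+p}}\,d\sigma
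\le D_u(v)^{\frac n{n+p}}\left(\int_{\s}\Psi_\xi(v)^{-\frac np}\,d\sigma\right)^{\frac p{n+p}},
\]
which is (i). Since $D_u(u)=D_u(\min\{u,t\})+D_u((u-t)_+)$, (ii) follows from (i).
\end{proof}

The energy is coercive as long as the $L^p$ norm stays away from zero.

\begin{propo}\label{coer}
There is $C=C(n,p,\Omega)$ such that $\|u\|_p^{2n-1}\|\nabla u\|_p\le CE(u)^{2n/p}$ for all
$u\in\W$.
\end{propo}

\begin{proof}
Let $u\ne0$. On $\{\nabla u\neq0\}$ consider $\theta=\nabla u/|\nabla u|$ and the
probability measure $d\mu=\|\nabla u\|_p^{-p}|\nabla u|^p\,dx$. By Jensen's inequality,
\[
\|\nabla u\|_p^{\frac12}\,\Psi_\xi(u)^{-\frac1{2p}}
=\left(\int|\theta\cdot\xi|^p\,d\mu\right)^{-\frac1{2p}}
\le\int|\theta\cdot\xi|^{-\frac12}\,d\mu.
\]
The integral of the right-hand side over $\xi\in\s$ is a finite dimensional constant, namely
$\int_{\s}|\xi_1|^{-1/2}d\sigma$. Bounding the remaining power of $\Psi_\xi(u)$ by
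\eqref{dir}, we get
\[
\alpha^nE(u)^{-\frac np}=\int_{\s}\Psi_\xi(u)^{-\frac{2n-1}{2p}}\,\Psi_\xi(u)^{-\frac1{2p}}\,d\sigma
\le C\|u\|_p^{\frac12-n}\|\nabla u\|_p^{-\frac12}.\qedhere
\]
\end{proof}

The key step involves no derivatives. By \eqref{sob} and Proposition \ref{frozen}(ii),
cutting $u\geq0$ at height $t$ saves at least $S\|(u-t)_+\|_r^p$ of energy, while it removes
the mass $\int(u^r-t^r)_+$. We look for a height at which the saving pays for the loss.

\begin{propo}\label{level}
Let $\kappa,B>0$ satisfy $\kappa B^{r-p}<1$. There is $L=L(n,p,\kappa,B)$ with the following
property. For every $\tau>0$ and every measurable $u\ge0$ on $\Omega$ with $\|u\|_r\le B$,
some $t\in[\tau,L\tau]$ satisfies
\begin{equation}\label{good}
\kappa\int_\Omega(u^r-t^r)_+\,dx\le\|(u-t)_+\|_r^p.
\end{equation}
\end{propo}

\begin{proof}
Suppose that \eqref{good} fails throughout $[\tau,L\tau]$, where $L>2$. We shall bound $L$,
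with constants depending only on $n,p,\kappa,B$. On this interval the functions
\[
a(t)=\|(u-t)_+\|_r\le B,\qquad y(t)=\int_\Omega(u-t)_+\,dx
\]
are positive, and $y$ is Lipschitz with $-y'(t)=|\{u>t\}|$ almost everywhere.

Fix $\eta>1$ with $\eta\kappa B^{r-p}<1$. For $s\ge1$ we have
$s^r-1\le\eta(s-1)^r+C(s-1)$, as one sees by letting $s\to1$ and $s\to\infty$. Taking
$s=u/t$ and using the failure of \eqref{good}, we find
\[
a^p<\eta\kappa a^r+Ct^{r-1}y\le\eta\kappa B^{r-p}a^p+Ct^{r-1}y,
\qquad\text{so}\qquad a^p\le Ct^{r-1}y.
\]
H\"older's inequality gives $y\le a\,(-y')^{(r-1)/r}$, and hence
$y^{p-1}\le Ct^{r-1}(-y')^{p(r-1)/r}$. With $\beta=\frac{r-p}{p(r-1)}>0$, this reads
\[
-(y^\beta)'\ge c\,t^{-r/p}.
\]
For $\tau\le t\le L\tau/2$, integration over $[t,2t]$ yields $y(t)^\beta\ge ct^{1-r/p}$,
that is, $y(t)\ge ct^{1-r}$. By Fubini's theorem,
\[
B^r\ge\int_\Omega u^r\,dx=r(r-1)\int_0^\infty t^{r-2}y(t)\,dt\ge c\log\frac L2,
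\]
which is impossible for $L$ large.
\end{proof}

\section{Properties of bounded weak solutions}

We recall the classical facts that we use. Let $\cH:\R^n\to\R^n$ be continuous, of class
$C^1$ away from the origin, with $\cH(0)=0$ and
\begin{equation}\label{ell}
D\cH(\zeta)z\cdot z\ge c|\zeta|^{p-2}|z|^2,\quad|D\cH(\zeta)|\le C|\zeta|^{p-2}
\qquad(\zeta\ne0,\ z\in\R^n).
\end{equation}
Let $u\in\W\cap L^\infty(\Omega)$ be nonnegative and nonzero, and suppose that
$-\operatorname{div}\cH(\nabla u)=Vu^{p-1}$ weakly, with $V\in L^\infty(\Omega)$. Then:
\begin{itemize}
\item[(a)] $u\in C^1(\overline\Omega)$, by Lieberman's theorem \cite[Theorem 1]{Li};
\item[(b)] $u>0$ in $\Omega$, by Harnack's inequality \cite[Theorem 1.1]{Tr};
\item[(c)] if $V\ge0$, then $\nabla u\ne0$ on $\partial\Omega$, by Hopf's lemma
\cite[Proposition 3.2.1]{To}.
\end{itemize}

\begin{propo}\label{reg}
Every bounded weak solution $u$ of \eqref{P} is a positive $C^1$ solution. If $\lambda\ge0$,
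then also $\nabla u\ne0$ on $\partial\Omega$.
\end{propo}

\begin{proof}
Take $V=u^{q-p}+\lambda$. It remains to check the hypotheses on the continuous field
$\cH_u(\zeta)=\int_{\s}\rho_u(\xi)|\xi\cdot\zeta|^{p-2}(\xi\cdot\zeta)\,\xi\,d\sigma$. For
$\zeta\ne0$, the matrix
\[
M(\zeta)=(p-1)\int_{\s}\rho_u(\xi)|\xi\cdot\zeta|^{p-2}\,\xi\otimes\xi\,d\sigma(\xi)
\]
is finite because $p-2>-1$. It is positive definite and homogeneous of degree $p-2$. It is
also continuous, since a rotation of the variable $\xi$ moves the dependence on
$\zeta/|\zeta|$ into the continuous factor $\rho_u(\xi)\,\xi\otimes\xi$. Fubini's theorem on
segments avoiding the origin shows that $D\cH_u=M$. Now \eqref{ell} follows from homogeneity
and the compactness of $\s$.
\end{proof}

\section{Proof of the existence theorems}

\begin{propo}\label{main}
Let $\lambda<\lA$. Assume that $q<p^*$, or that $q=p^*$ and $\cA<S$. Then \eqref{P} has a
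positive $C^1$ solution of least energy.
\end{propo}

\begin{proof}
Since $Q(|u|)=Q(u)\ge0$, there are $u_k\ge0$ with $\|u_k\|_q=1$ and
$0\le c_k:=Q(u_k)\to\cA$. If $q=r$, we may assume that $\sup_kc_k<S$. The energies
$E(u_k)=c_k+\lambda\|u_k\|_p^p$ are bounded, so \eqref{sob} gives $\|u_k\|_r\le B$ for some
$B$. We take $B=1$ if $q=r$. Moreover, $\|u_k\|_p^p\ge2\delta$ for some $\delta>0$. For
$q<r$ this follows by interpolating $L^q$ between $L^p$ and $L^r$, and for $q=r$ from
$\lambda\|u_k\|_p^p\ge S-c_k$.

Choose $0<\kappa<B^{p-r}$, with $\kappa S>\sup_kc_k$ if $q=r$. Then choose $\tau$ so large
that
\begin{equation}\label{tau}
\tau^{p-q}\le\delta\qquad\text{and}\qquad
|\lambda|t^{p-r}+c_kt^{q-r}\le\kappa S\quad\text{for all }t\ge\tau\text{ and all }k.
\end{equation}

\emph{Truncation.} Let $t=t_k\in[\tau,L\tau]$ be the height given by Proposition \ref{level}
for $u_k$, and set $v_k=\min\{u_k,t\}$ and $w_k=(u_k-t)_+$. We have
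$\|v_k\|_q^p\ge\|v_k\|_q^q$, because $\|v_k\|_q\le1$, and
$(u_k^s-t^s)_+\le t^{s-r}(u_k^r-t^r)_+$ for $s\in\{p,q\}$. By Proposition \ref{frozen}(ii),
\eqref{sob}, \eqref{tau} and \eqref{good},
\begin{align*}
E(v_k)-\lambda\|v_k\|_p^p-c_k\|v_k\|_q^p
&\le E(u_k)-E(w_k)-\lambda\|v_k\|_p^p-c_k\|v_k\|_q^q\\
&=\int_\Omega\big[\lambda(u_k^p-t^p)_++c_k(u_k^q-t^q)_+\big]\,dx-E(w_k)\\
&\le\kappa S\int_\Omega(u_k^r-t^r)_+\,dx-S\|w_k\|_r^p\ \le\ 0.
\end{align*}
Also $\int_{\{u_k>t\}}u_k^p\,dx\le\tau^{p-q}\le\delta$. Altogether,
\[
Q(v_k)\le c_k,\qquad0\le v_k\le L\tau,\qquad\|v_k\|_p^p\ge\delta.
\]

\emph{Passage to the limit.} As $E(v_k)\le E(u_k)$, Proposition \ref{coer} shows that $v_k$
is bounded in $\W$. A subsequence converges to some $u$, weakly in $\W$ and strongly in
$L^p$. Being uniformly bounded, it converges in $L^q$ too, and $0\le u\le L\tau$, $u\ne0$.
For each $\xi$ we have $\Psi_\xi(u)\le\liminf\Psi_\xi(v_k)$, and the functions
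$\Psi_\xi(v_k)^{-n/p}$ are uniformly bounded by \eqref{dir}. Fatou's lemma gives
\[
\limsup_{k\to\infty}\int_{\s}\Psi_\xi(v_k)^{-\frac np}\,d\sigma
\le\int_{\s}\Psi_\xi(u)^{-\frac np}\,d\sigma,
\]
that is, $E(u)\le\liminf E(v_k)$. Hence $Q(u)=\cA$. This number is positive because
$\lambda<\lA$.

\emph{The equation.} Multiply $u$ by a positive constant so that $\|u\|_q^{q-p}=\cA$. By
Proposition \ref{frozen}(i), the functional
$v\mapsto D_u(v)-\lambda\|v\|_p^p-\cA\|v\|_q^p$ is nonnegative on $\W$ and vanishes at $u$.
Its derivative at $u$ is therefore zero, which is \eqref{weak}. Since $u$ is bounded,
Proposition \ref{reg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
This is the case $q<p^*$ of Proposition \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
For $q=r$, the condition $\cA<S$ says exactly that $\lambda>\Lambda$, where
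\[
\Lambda=\inf_{u\in\W\setminus\{0\}}\frac{E(u)-S\|u\|_r^p}{\|u\|_p^p}\ge0.
\]
So Proposition \ref{main} applies for all $\lambda\in(\Lambda,\lA)$. By H\"older's
inequality, $\Lambda\le\lA-S|\Omega|^{-p/n}$. Theorem \ref{T3} follows, with any
$\lambda_*\in(\Lambda,\lA)$.

For Theorem \ref{T2} we show that $\Lambda=0$ if $n\ge p^2$. Let
$\varepsilon\le R^{-(n-p)/(p-1)}$ be the value of $U$ on $\{|x|=R\}$, and put
$w_R=(U-\varepsilon)_+\in W_0^{1,p}(B_R)$. Since $\Psi_\xi(w_R)\le\Psi_\xi(U)$, we have
$E(w_R)\le S\|U\|_r^p$. By convexity, $U^r-w_R^r\le r\varepsilon U^{r-1}$, and $U^{r-1}$ is
integrable because it decays like $|x|^{-n-p/(p-1)}$. Thus
\[
E(w_R)-S\|w_R\|_r^p\le S\|U\|_r^{p-r}\int_{\R^n}(U^r-w_R^r)\,dx\le C\varepsilon.
\]
Fix a ball $B_b(x_0)\subset\Omega$ and test $\Lambda$ with $w_R(R(x-x_0)/b)$. This gives
\[
\Lambda\le\Big(\frac Rb\Big)^p\frac{C\varepsilon}{\|w_R\|_p^p}
\le\frac{C\,R^{\frac{p^2-n}{p-1}}}{\|w_R\|_p^p}.
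\]
As $R\to\infty$, the norm $\|w_R\|_p$ increases to $\|U\|_p$. If $n>p^2$, the numerator
tends to zero. If $n=p^2$, the numerator is constant and $\|U\|_p=\infty$, since then
$U^p\sim|x|^{-n}$ at infinity. In both cases $\Lambda=0$.
\end{proof}

Nothing has been lost with respect to \cite{LM}. The constant $\lambda_*$ constructed there
is the value at a principal eigenfunction of the quotient defining $\Lambda$, so the
interval obtained there lies in $(\Lambda,\lA)$. The connectedness of $\Omega$ was used only
for positivity, where it is necessary. Indeed, if a minimizer $u$ were a sum of nonzero
functions $u_1,u_2$ living on disjoint unions of components, Proposition \ref{frozen}(i) and
$\cA>0$ would give $\|u\|_q^p\ge\|u_1\|_q^p+\|u_2\|_q^p$, which is false for $q>p$.

\section{Proof of the nonexistence theorems}

\begin{proof}[Proof of Theorem \ref{T4}]
Taking $\varphi=u$ in \eqref{weak} and using $D_u(u)=E(u)$, we see that every weak solution
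has $Q(u)=\|u\|_q^{q-p}>0$. On the other hand, for each $\varepsilon>0$ there is $v$ with
$\|v\|_p=1$ and $E(v)\le\lambda+\varepsilon$. H\"older's inequality gives
$Q(v)\le\varepsilon|\Omega|^{1-p/q}$, so $\cA\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\Omega$ be star-shaped about the origin and suppose that $u$ is a weak solution. We
first show that $u$ is bounded. Test \eqref{weak} with $w=(u-t)_+$, $t>0$. As $\lambda\le0$,
\[
S\|w\|_r^p\le D_u(w)\le\int_\Omega u^{r-1}w\,dx\le\int_\Omega(u^r-t^r)_+\,dx.
\]
For $\tau$ large, $u\chi_{\{u>\tau\}}$ is so small in $L^r$ that Proposition \ref{level}
applies to it with $\kappa=2/S$. At the resulting height $t\ge\tau$, the last integral is at
most $\frac S2\|w\|_r^p$, so $w=0$. By Proposition \ref{reg}, $u\in C^1(\overline\Omega)$,
and its extension by zero is Lipschitz.

For $s>1$, the function $u_s(x)=u(sx)$ belongs to $\W$, vanishes on
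$\Sigma_s=\Omega\setminus s^{-1}\Omega$, and has $D_u(u_s)=s^{p-n}D_u(u)$. The function
\[
H_u^p(\nabla u_s)-H_u^p(\nabla u)-p\,\cH_u(\nabla u)\cdot(\nabla u_s-\nabla u)
\]
is nonnegative by convexity, and equals $(p-1)H_u^p(\nabla u)$ almost everywhere on
$\Sigma_s$. Integrating it and using \eqref{weak}, with $f(u)=u^{r-1}+\lambda u^{p-1}$, we
obtain
\begin{equation}\label{dil}
\frac{p-1}{s-1}\int_{\Sigma_s}H_u^p(\nabla u)\,dx
\le\frac{s^{p-n}-1}{s-1}\int_\Omega uf(u)\,dx-p\int_\Omega f(u)\,\frac{u_s-u}{s-1}\,dx.
\end{equation}
As $s\downarrow1$, the quotient $(u_s-u)/(s-1)$ converges boundedly to $x\cdot\nabla u$.
After an integration by parts, the limit of the right-hand side is
\[
(p-n)\int_\Omega(u^r+\lambda u^p)\,dx
+np\int_\Omega\Big(\frac{u^r}r+\frac{\lambda u^p}p\Big)\,dx=p\lambda\|u\|_p^p.
\]
The left-hand side of \eqref{dil} is nonnegative, so $\lambda=0$ and both sides tend to
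zero. But then Proposition \ref{reg} gives $H_u^p(\nabla u)\ge c$ near $\partial\Omega$. The
set $\Sigma_s$ lies within distance $(s-1)\operatorname{diam}\Omega$ of $\partial\Omega$ and
has measure $(1-s^{-n})|\Omega|$. Hence the left-hand side of \eqref{dil} stays away from
zero, a contradiction.
\end{proof}

\end{document}
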